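\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\title[Reducts of the subanalytic structure]{Reducts of the subanalytic structure have definable Skolem functions and analytic generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\MM{{\mathbb M}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\newcommand{\Lring}{\cL_{\mathrm{ring}}}
\newcommand{\Lan}{\cL_{an}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\clan}[1]{\langle #1\rangle_{an}}

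\begin{document}

\begin{abstract}
We prove that every structure between the semi-algebraic and the subanalytic structure on a finite extension of $\QQ_p$ has definable Skolem functions, and therefore classical cell decomposition. Moreover, it is generated by the restricted analytic functions it defines, and it eliminates quantifiers once these functions, the inverse and the roots are named. The same holds over $\RR$. In particular, every real or $p$-adic subanalytic set is interdefinable, over the field, with a single restricted analytic function.
\end{abstract}

\maketitle

This article describes the structures lying between semi-algebraic and subanalytic geometry, over a $p$-adic field and over the reals. Section 1 recalls the background and states the results. Section 2 collects what we need about subanalytic functions in elementary extensions. The Skolem functions are obtained in Section 3. The analytic generators are obtained in Section 4, which ends with a few comments.

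\section{Preliminaries}

Throughout, $K$ is a finite extension of $\QQ_p$ or the field $\RR$. We write $I=\{x:|x|\le 1\}$, and $P_d$ for the set of non-zero $d^{\text{th}}$ powers. A \emph{restricted analytic function} $K^n\to K$ is zero outside $I^n$. On $I^n$ it is given by a convergent power series if $K$ is $p$-adic, and by a function analytic near $I^n$ if $K=\RR$. The language $\Lan$ is the ring language $\Lring$ together with all these functions, and its definable sets are called \emph{subanalytic}. All languages contain constants for the elements of $K$.

\begin{definition}
A structure $(K,\cL)$ is \emph{intermediate} if $\cL$ extends $\Lring$ and every $\cL$-definable set is subanalytic.
\end{definition}

Thus an intermediate structure is the field $K$ with an arbitrary collection of subanalytic sets added as predicates.

Suppose first that $K$ is $p$-adic. By a theorem of van den Dries, Haskell and Macpherson \cite{DHM}, intermediate structures are $P$-minimal in the sense of \cite{HM}: in every elementary extension, definable subsets of the line are semi-algebraic. The smallest and the largest of them have cell decomposition and cell preparation, by Denef \cite{Den} and Cluckers \cite{Clu}. (We use these two terms as in \cite[Section 1]{CN}.) For the others, the matter depends on the existence of \emph{definable Skolem functions}, that is, of a definable section of the projection to $K^n$ of each definable subset of $K^{n+1}$.

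\begin{theorem}[Mourgues \cite{Mou}, Darni\`ere--Halupczok \cite{DH}]\label{thm:MDH}
For a $P$-minimal expansion of a finite extension of $\QQ_p$, the following are equivalent:
\begin{enumerate}
\item it has definable Skolem functions;
\item it has cell decomposition over its continuous definable functions;
\item it has cell preparation over its continuous definable functions.
\end{enumerate}
\end{theorem}

The extreme value property, which is an additional hypothesis in \cite{DH}, holds here by compactness. It was later proved for all $P$-minimal fields in \cite{CD}. In the absence of Skolem functions one has the weaker decomposition into clustered cells of \cite{CCL}. They can indeed be absent.

\begin{theorem}[Cubides Kovacsics--Nguyen \cite{CN}]\label{thm:CN}
Every proper elementary extension $K'$ of $(\QQ_p,\Lan)$ has a subset $A\subseteq K'^2$, $\Lan$-definable with parameters, such that $(K',+,\cdot,A)$ has no definable Skolem functions.
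\end{theorem}

The set $A$ is a tube of infinitesimal radius around the graph of a transcendental function. Question 1 of \cite{CN} asks whether $P$-minimal expansions of the standard fields always have definable Skolem functions. We give a positive answer for all intermediate structures, which is the class in which that example was found.

\begin{theorem}\label{thm:A}
Every intermediate structure on a finite extension of $\QQ_p$ has definable Skolem functions. Hence it has cell decomposition and cell preparation over its continuous definable functions.
\end{theorem}

By Theorem \ref{thm:CN}, this property singles out $(\QQ_p,\Lan)$ among its elementary extensions.

Theorem \ref{thm:A} is the first step towards a description of the intermediate structures themselves. Let $K$ be $p$-adic or real. Given $(K,\cL)$, let $\cA$ be the set of $\cL$-definable restricted analytic functions, and put
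\[
\cL^\omega:=\Lring\cup\cA\cup\{{}^{-1}\}\cup\{\sqrt[d]{\ }:d\ge 2\}.
\]
Here $0^{-1}=0$, and $\sqrt[d]{\ }$ is a semi-algebraic choice of $d^{\text{th}}$ root on $P_d$, extended by $0$.

\begin{theorem}\label{thm:B}
Let $K$ be a finite extension of $\QQ_p$ or $\RR$, and let $(K,\cL)$ be intermediate.
\begin{enumerate}
\item $(K,\cL)$ and $(K,\cL^\omega)$ have the same definable sets.
\item $(K,\cL^\omega)$ eliminates quantifiers, and every definable function is piecewise given by finitely many $\cL^\omega$-terms.
\item Every bounded $\cL$-definable set $X$ is a finite union of sets $\varphi((I\setminus\{0\})^n)$, where $n\le\dim X$ and the components of $\varphi$ belong to $\cA$.
\end{enumerate}
\end{theorem}

So, up to interdefinability, the intermediate structures are exactly those given by the languages between $\Lring$ and $\Lan$.

\begin{corollary}\label{cor:C}
For every subanalytic set $X\subseteq K^m$ there is a restricted analytic function $f$ such that $(K,+,\cdot,X)$ and $(K,+,\cdot,f)$ have the same definable sets.
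\end{corollary}

Let us compare this with earlier work. For $\cL=\Lan$, parts (2) and (3) of Theorem \ref{thm:B} go back to Hironaka \cite{Hir}, Denef and van den Dries \cite{DD}, and \cite{DMM,CLR}. Those results provide analytic functions from which $X$ is definable, but give no reason for these functions to be definable from $X$.

Much is also known about smaller structures which are \emph{assumed} to be generated by analytic or quasianalytic functions. Over $\RR$ there are the model completeness theorems of Gabrielov \cite{Gab} and of Rolin, Speissegger and Wilkie \cite{RSW}, and the definable parametrizations deduced from \cite{RSW} in \cite{JMT}. Closest to (2) and (3) are the theorems of Rambaud \cite{Ram} and of Rolin and Servi \cite{RS} on quantifier elimination and rectilinearization. The recent results of Carmon \cite{Car} concern structures generated by complex analytic data. Over $p$-adic fields there are results for Weierstrass systems \cite{CL} and for families closed under derivatives and decomposition functions \cite{Mar}. Finally, Randriambololona \cite{Ran} observed that \emph{all} subanalytic subsets of $\RR^{n+1}$ generate the same structure as \emph{all} restricted analytic functions of $n$ variables. Theorem \ref{thm:B} makes no assumption on the generators, and to our knowledge part (1) is new over $\RR$ as well.

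\section{Subanalytic functions at non-standard points}

Fix an intermediate structure $(K,\cL)$ and a monster model $\MM$ of the theory of $(K,\Lan)$. A \emph{model} is a small $\cL$-elementary substructure of $\MM$, and an \emph{an-model} is a small $\Lan$-elementary substructure. We write $\cl A$ and $\clan A$ for definable closure in $\cL$ and in $\Lan$. Unless parameters are mentioned, \emph{definable} and \emph{subanalytic} mean $\cL$-definable and $\Lan$-definable over $K$.

Let $\cV$ be the ring of $x\in\MM$ such that $|x|\le|\lambda|$ for some $\lambda\in K$. It is a valuation ring. Denote its maximal ideal by $\mu$ and its valuation by $w$. We write $x\prec y$, $x\preceq y$, $x\asymp y$ for $w(x)>w(y)$, $w(x)\ge w(y)$, $w(x)=w(y)$. Since $K$ is locally compact, $\cV=K\oplus\mu$. Since $K^\times/P_d$ is finite, every element of $\MM^\times$ has the form $\lambda s^d$ with $\lambda\in K^\times$. Hence relatively algebraically closed subfields containing $K$ have divisible value group. Note also that $1+\mu\subseteq P_d$.

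A \emph{series} is an element $G$ of the ring $K\{X_1,\dots,X_n\}$ of power series converging near $0$, or a tuple of such. It defines a function on $\mu^n$ with values in $G(0)+\mu$. By saturation, a first-order condition which holds on $\mu^n$ holds on $(\eta I)^n$ for some $\eta\in K^\times$. Similar statements hold for $(\mu\setminus\{0\})^n$ and for annuli $\{s:\alpha\prec s\prec\beta\}$. In this way identities on such sets are treated as first-order statements.

A \emph{disc} is a set $\theta+\beta\mu$ with $\beta\neq0$. It is an \emph{$M$-disc} if $\theta,\beta\in M$. Two discs which meet are nested. An element $y$ is \emph{immediate} over a field $M$ if $\{w(y-\theta):\theta\in M\}$ has no maximum. We use the following known facts, which apply in particular to $\cL=\Lan$.

\begin{itemize}
\item[(F1)] A subset of $\MM$ which is $\cL$-definable over a model $M$ is semi-algebraic over $M$. The set $\cl A$ is a relatively algebraically closed subfield, and equals the model-theoretic algebraic closure of $A$. This closure has the exchange property, so we can speak of \emph{rank} and \emph{independence}. Points of a definable set $X$ have rank at most $\dim X$, and independent points of $X$ lie in its interior. See \cite{DHM,HM,vdD84} and \cite{DD,vdD98}.

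\item[(F2)] Let $M$ be a model and $y\notin M$. If $y$ is immediate over $M$, its $\cL$-type over $M$ is determined by the $M$-discs containing it. Otherwise $w(y-\theta)\notin w(M)$ for some $\theta\in M$. The type is then determined by the cut of $w(y-\theta)$ in $w(M)$ and the cosets of $y-\theta$ modulo the groups $P_d$. This follows from (F1) and the decomposition of semi-algebraic subsets of the line into cells \cite{Den} or intervals.

\item[(F3)] A subanalytic map on $K^n$ is locally analytic on a dense open set \cite{DD}.

\item[(F4)] A small, relatively algebraically closed subfield $L\supseteq K$ is an an-model provided that $G(z)\in L$ for all series $G$ and all tuples $z$ from $L\cap\mu$. Indeed, such an $L$ is closed under restricted analytic functions. For $K=\RR$ apply \cite[Section 2]{DMM}. In the $p$-adic case $L$ is definably closed by the term structure theorem \cite[Theorem 7.5]{CLR}, and $\Lan$ has definable Skolem functions \cite[(3.6) and (3.31)]{DD}.
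\end{itemize}

The rest of this section gives pointwise versions of the subanalytic preparation theorems \cite{Par,LR,DHM,Clu}. We include proofs because we need these exact forms. The starting point is a finiteness lemma of \cite{DD}.

\begin{lemma}\label{lem:fin}
Let $G=\sum_\kappa G_\kappa(Z)T^\kappa\in K\{Z,T\}$. For every large $l$ there are series $U_\kappa(Z,T)$ with $U_\kappa(0)=1$ and $G=\sum_{|\kappa|\le l}G_\kappa T^\kappa U_\kappa$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by all $G_\kappa T^\kappa$, and $\mathfrak m$ the maximal ideal. By Krull's theorem $G-\sum_{|\kappa|\le l}G_\kappa T^\kappa\in J\cap\mathfrak m^{l+1}$. For large $l$, the terms with $|\kappa|\le l$ generate $J$, and $J\cap\mathfrak m^{l+1}\subseteq\mathfrak mJ$ by the Artin--Rees lemma.
\end{proof}

Any series $G(Z,X,Y)$ can be written as $G'(Z,XY,Y)+XG''(Z,XY,X)$. This gives a formal Laurent expansion $G(Z,A/S,S)=\sum_{k\in\ZZ}G_k(Z,A)S^k$ with convergent coefficients. Applying Lemma \ref{lem:fin} to $G'$ and $G''$, we get for every large $l$ series $U_k$ with $U_k(0)=1$ such that
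\begin{equation}\label{eq:laurent}
G(z,\alpha/s,s)=\sum_{|k|\le l}G_k(z,\alpha)\,s^k\,U_k(z,\alpha/s,s)
\qquad(z\text{ in }\mu,\ \alpha\prec s\prec1).
\end{equation}

\begin{lemma}\label{lem:crit}
Let $R\supseteq K$ be a small subring of $\cV$ which is closed under evaluating series at tuples from $R\cap\mu$. Let $\Pi\supseteq K^\times$ be a subgroup of $\MM^\times$ with $w(\Pi)$ divisible and $\Pi\cap\cV\subseteq R$. Put $L=\{0\}\cup\Pi\cdot(1+(R\cap\mu))$. If $R\subseteq L$, then $L$ is an an-model and $L\cap\cV=R$.
\end{lemma}

\begin{proof}
The set $L\setminus\{0\}$ is a group and $L\cap\cV=R$. Factoring out the larger of two summands shows that $L$ is a field. It is henselian for $w$, by the implicit function theorem for series. It has the same residue field as $\MM$, of characteristic $0$, and a divisible value group. So it is relatively algebraically closed, and (F4) applies.
\end{proof}

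\begin{lemma}\label{lem:prep}
Let $N$ be an an-model. Below, $z$ ranges over tuples from $N\cap\mu$, the elements $\alpha,\beta,\delta,\theta$ over $N$, and $G,U$ over series with $U(0)=1$.
\begin{itemize}
\item[(a)] Let $y$ be immediate over $N$. Every finite tuple from $\clan{Ny}\cap\cV$ has the form $G(z,v)$, where $v=(y-\theta)/\beta\in\mu$. Every element of $\clan{Ny}$ has the form $\delta\,U(z,v)$ for some such $v$.
\item[(b)] Let $w(y)\notin w(N)$, and let $y\prec n$ for some $n\in N$. Every finite tuple from $\clan{Ny}\cap\cV$ has the form $G(z,\alpha/s,s/\beta)$, where $\alpha\prec s\prec\beta$ and $y\in K^\times s^d$ for some $d\ge1$. Every element of $\clan{Ny}$ has the form $\delta s^kU(z,\alpha/s,s/\beta)$ for some such data and some $k\in\ZZ$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:crit}.

(a) Let $\Pi=N^\times$, and let $R$ be the set of all $G(z,v)$. The $N$-discs containing $y$ are nested. The coordinate $v$ of a disc is an affine function, with coefficients in $N\cap\cV$, of the coordinate of any smaller one. So finitely many elements of $R$ can be written with the same $v$, and $R$ is a ring closed under series.

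Let $G(z,v)\ne0$. Apply Lemma \ref{lem:fin} and divide by a largest coefficient $\delta=G_k(z)$. Writing each quotient of coefficients as an element of $K$ plus a new infinitesimal parameter, we get $G(z,v)=\delta G'(z',v)$ with $G'(0,V)\ne0$. By Weierstrass preparation it remains to treat a non-zero polynomial $q(y)$ over $N$. Since $N$ is henselian of residue characteristic $0$, the extension $N(y)/N$ is immediate \cite{Kap}. So we may assume $q(y)\asymp1$. By (F2), $|q|$ is bounded by a constant from $K$ on an $N$-disc $\theta+\beta\mu$ containing $y$, and hence on some $\theta+\beta\eta I$ with $\eta\in K^\times$. Interpolation at points of $K$ shows that $q(\theta+\beta V)$ has coefficients in $\cV$. Thus $q(y)\in R\setminus\mu=K^\times(1+(R\cap\mu))$.

(b) Choose $s_d$ with $y\in K^\times s_d^d$. It is unique up to $K^\times$. Let $\Pi=\bigcup_dN^\times s_d^\ZZ$, and let $R$ be the set of values of series at tuples from $\Pi\cap\mu$. An infinitesimal $\delta s_d^k$ with $k\neq0$ is a $K$-multiple of a positive power of an infinitesimal $\alpha/s_d$ or $s_d/\beta$. Taking a common $d$, a largest $\alpha$ and a smallest $\beta$, we see that finite tuples from $R$ have the stated form. Now use \eqref{eq:laurent} with $s/\beta$ and $\alpha/\beta$ in place of $s$ and $\alpha$. The non-zero terms have distinct valuations, and factoring out the largest gives $R\subseteq L$.
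\end{proof}

A \emph{monomial map} is a map whose components have the form $\lambda C^\kappa$, with $\lambda\in K^\times$ and $\kappa\in\ZZ^r$.

\begin{lemma}\label{lem:mon}
Let $x\in(\MM^\times)^r$ have $\QQ$-linearly independent values $w(x_i)$. Then these values span the value group of $\clan x$. If $g$ is a subanalytic map with $g(x)$ in $\cV$, there are $c\in\mu^r$, a monomial map $m$ with $m(c)=x$, and a series $G$ such that $g\circ m=G$ on $(\mu\setminus\{0\})^r$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the group of elements having a power in $K^\times x_1^\ZZ\cdots x_r^\ZZ$. Then $w$ identifies $\Pi/K^\times$ with $\bigoplus_i\QQ w(x_i)$. We use the Zariski--Perron lemma: in a finitely generated ordered abelian group, finitely many positive elements are non-negative integer combinations of a suitable basis of positive elements \cite{Zar,Ell}. So, given finitely many elements of $\Pi$ including the $x_i$, there is $c\in(\Pi\cap\mu)^r$ such that each of them has the form $\lambda c^\kappa$, with $\kappa\in\NN^r$ for the infinitesimal ones.

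Let $R$ be the set of values of series at tuples from $\Pi\cap\mu$. Finite tuples from $R$ have the form $G(c)$ with $c$ as above. Distinct monomials in $c$ have distinct valuations, so Lemmas \ref{lem:fin} and \ref{lem:crit} apply as before. This gives the first assertion, and also $x=m(c)$ and $g(m(c))=G(c)$ for some $m$, $c$ and $G$.

By the first assertion and (F2), applied to $c_1,\dots,c_r$ in turn, the $\Lan$-type of $c$ is determined by the conditions $C^\kappa\in\mu$ and $C_i\in\lambda P_d$ which $c$ satisfies. Hence $g(m(C))=G(C)$ follows from finitely many of them. Say these are $C_i\in\lambda_iP_d$ for all $i$ and $C^\kappa\in\mu$ for $\kappa\in S$, where $S$ contains the unit vectors. Write $c_i=\lambda_is_i^d$, and apply the Zariski--Perron lemma to the $s_i$ and the $c^\kappa$. We get $c=m'(c')$ with $c'\in\mu^r$, where $m'$ is a monomial map all of whose values on $(\mu\setminus\{0\})^r$ satisfy these conditions. Replace $c,m,G$ by $c'$, $m\circ m'$, $G\circ m'$.
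\end{proof}

One consequence passes directly to the reduct.

\begin{lemma}\label{lem:val}
Let $M$ be a model, $y\notin M$ and $e\in\cl{My}$. Then $e^d\asymp\delta(y-\theta)^k$ for some $\delta,\theta\in M$, $d\ge1$ and $k\in\ZZ$.
\end{lemma}

\begin{proof}
Write $e=f(y)$ with $f$ definable over $M$, and let $N=\clan M$. Every $y'\in\MM$ satisfies a condition
\[
|\delta(y'-\theta)^k|\le|f(y')^d|\le|\lambda\delta(y'-\theta)^k|\qquad(\delta,\theta\in N,\ \lambda\in K).
\]
For $y'\in N$ this is trivial, with $k=0$. Otherwise it follows from Lemma \ref{lem:prep}, applied to $y'$, to a translate of $y'$, or to $1/y'$. By compactness finitely many such conditions cover $\MM$. The existence of suitable parameters $\delta,\theta$ for them is an $\cL$-statement over $M$, so these can be found in $M$.
\end{proof}

\section{The Skolem functions}

In this section $K$ is $p$-adic. Given an an-model $N$, let $\nu$ be the valuation on $\MM$ with valuation ring $\{x:x\preceq n\text{ for some }n\in N\}$. It is trivial on $N$. Fix a copy of the ordered group $\RR$ in its value group. A field $L\supseteq N$ is \emph{narrow} if $\nu(L^\times)\subseteq\RR$ and $N$ maps onto the residue field of $(L,\nu)$. We need two lemmas, which are proved after the theorem.

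\begin{lemma}\label{lem:H}
There is a narrow an-model $H$ which is spherically complete for $\nu$ and has value group $\RR$.
\end{lemma}

\begin{lemma}\label{lem:aut}
Let $L\supseteq N$ be a subfield of $H$ which is closed for $\nu$ and has divisible value group. Then $L$ is an an-model. Every field automorphism of $L$ which preserves $\nu$ and restricts to an $\cL$-automorphism of $N$ is an $\cL$-automorphism.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:MDH} and compactness, it suffices to show that every definably closed set $E$ of finite rank $n$ is a model. We use induction on $n$. If $n=0$ then $E=K$. Let $n>0$. By induction, all proper definably closed subsets of $E$ are models.

By Lemma \ref{lem:val}, the non-zero group $w(E^\times)$ has rational rank at most $n$. So it has a largest proper convex subgroup, and passing to the quotient gives a non-trivial valuation $\nu_E:E^\times\to\RR$. We lift its residue field as in \cite{DL}. Let $E_0\subsetneq E$ be a maximal definably closed subfield on which $\nu_E$ is trivial. It is a model, and it maps onto the residue field of $\nu_E$. Otherwise some $y\in E$ would have $\nu_E(y-\theta)=0$ for all $\theta\in E_0$, and $\nu_E$ would be trivial on $\cl{E_0y}$ by Lemma \ref{lem:val}.

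Choose an an-model $N\supseteq E_0$ whose $\cL$-reduct is $|E_0|^+$-saturated and strongly $|E_0|^+$-homogeneous. Let $\nu$ and $H$ be as above.

\begin{claim}
There is an $\cL$-elementary map $j:E\to H$ fixing $E_0$ such that $\nu\circ j=\nu_E$.
\end{claim}

Suppose $j$ is already defined on a definably closed $M$ with $E_0\subseteq M\subsetneq E$, and let $y\in E\setminus M$. If $\{\nu_E(y-\theta):\theta\in M\}$ has no maximum, use spherical completeness to choose $y'\in H$ with $\nu(y'-j\theta)\ge\nu_E(y-\theta)$ for all $\theta\in M$. If the maximum is attained at $\theta_0$, then $\nu_E(y-\theta_0)\notin\nu_E(M)$, because $M$ and $E$ have the same residue field. In this case choose $y'\in H$ such that $y'-j\theta_0$ has the same value as $y-\theta_0$ and the same coset modulo every $P_d$. The cosets can be adjusted by a factor from $N^\times$, since $N$ is saturated.

In both cases $\nu(y'-j\theta)=\nu_E(y-\theta)$ for all $\theta\in M$. By (F2), $y'$ realizes the image of the type of $y$ over the model $M$. So $j$ extends to $\cl{My}$, and the extension satisfies $\nu\circ j=\nu_E$ by Lemma \ref{lem:val}. The claim follows after finitely many steps.

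\medskip

We may therefore assume that $E\subseteq H$ and that $\nu_E$ is the restriction of $\nu$. Let $R$ be the $N$-linear span of $E$, and $L$ its closure in $H$. If $n_1,\dots,n_k\in N$ are linearly independent over $E_0$, then taking residues shows that
\[
\nu\Big(\sum_in_ie_i\Big)=\min_i\nu(e_i)\qquad(e_i\in E).
\]
This has two consequences. First, a non-zero element of $R$ has the form $n'e(1-\varepsilon)$ with $n'\in N^\times$, $e\in E^\times$, $\varepsilon\in R$ and $\nu(\varepsilon)>0$, so it is invertible in $L$. Thus $L$ is a field with the divisible value group $\nu(E^\times)$. By Lemma \ref{lem:aut} it is an an-model. Second, $R\cong N\otimes_{E_0}E$, and for every $\cL$-automorphism $\sigma$ of $N$ over $E_0$ the map $\sigma\otimes\mathrm{id}$ preserves $\nu$. It extends by continuity to a field automorphism $\hat\sigma$ of $L$ fixing $E$. By Lemma \ref{lem:aut}, $\hat\sigma$ is an $\cL$-automorphism.

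Let $X\subseteq\MM$ be non-empty and $\cL$-definable over $E$. By the Tarski--Vaught test, we have to show that $X$ meets $E$. If $X$ is finite this follows from (F1). Otherwise $X\cap L$ has non-empty interior in $L$, so $X$ meets $R$. Hence, for suitable $e_1,\dots,e_k\in E$, the set
\[
Y=\Big\{u\in N^k:\sum_iu_ie_i\in X\Big\}
\]
is non-empty. The maps $\hat\sigma$ show that $Y$ is invariant under all $\cL$-automorphisms of $N$ over $E_0$.

\begin{claim}
The set $Y$ is semi-algebraic over $N$.
\end{claim}

This is the familiar definability of types in tame extensions (compare \cite{Del}). The set $X$ is a Boolean combination of conditions $q(y)=0$ and $q(y)\in P_d$, where $q$ is a polynomial over $H$. As $N$ maps onto the residue field, every finite-dimensional $N$-subspace of $H$ has a basis with distinct values. So we can write
\[
q\Big(\sum_iu_ie_i\Big)=\sum_lq_l(u)h_l,\qquad \nu(h_1)<\nu(h_2)<\cdots,
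\]
with polynomials $q_l$ over $N$. For $u\in N^k$, this vanishes if and only if all $q_l(u)$ do. Otherwise its coset modulo $P_d$ is that of its first non-zero term. Each $h_l$ lies in $K^\times P_d$, and the claim follows.

\medskip

Being definable and invariant, $Y$ is $\cL$-definable over $E_0$. As $E_0$ is a model, $Y$ has a point $u\in E_0^k$. Then $\sum_iu_ie_i\in X\cap E$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:H}]
Narrow fields have bounded cardinality, so there is a maximal narrow an-model $H$. Suppose some $y\in\MM$ has $\nu(y)\in\RR_{>0}\setminus\nu(H)$. By Lemma \ref{lem:prep}(b), each element of $\clan{Hy}$ has the form $\delta s^kU(z,\alpha/s,s/\beta)$. Since $\nu(s)\notin\nu(H)$, both $\alpha/s$ and $s/\beta$ have positive value. So the last factor has the same non-zero residue as $U(z,0,0)\in H$. Hence $\clan{Hy}$ is narrow, a contradiction.

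Suppose a nest of $\nu$-balls of $H$ has no point in $H$, and take $y\in\MM$ in all of them. Then $\{\nu(y-\theta):\theta\in H\}$ has no maximum, so $y$ is immediate over $H$. By Lemma \ref{lem:prep}(a), each element of $\clan{Hy}$ has the form $\delta U(z,(y-\theta)/\beta)$. Choose $\theta'\in H$ with $\nu(y-\theta')>\nu(\beta)$. The last factor has the same non-zero residue as $U(z,(\theta'-\theta)/\beta)\in H$. Again $\clan{Hy}$ is narrow, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:aut}]
The field $L$ is complete, hence henselian. Its residue field is $N$ and its value group is divisible, so it is relatively algebraically closed in $H$. A tuple from $L\cap\mu$ can be written $z+\varepsilon$, with $z$ in $N\cap\mu$ and all $\nu(\varepsilon_i)>0$. By Taylor's formula, $G(z+\varepsilon)$ is the $\nu$-limit of the sums $\sum_{|\kappa|<l}\partial^\kappa G(z)\varepsilon^\kappa/\kappa!$, which lie in $L$. So $L$ is an an-model by (F4).

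Let $\tau$ be an automorphism as in the statement. Take a maximal set $A$ with $N\subseteq A\subseteq L$ on which $\tau$ is $\cL$-elementary. Let $A'$ be its definable closure in $\Lring$. By the first part, the $\nu$-closure $\overline{A'}$ is an an-model, so
\[
A'\subseteq\cl A\subseteq\overline{A'}.
\]
Extend $\tau|_A$ to an $\cL$-elementary map $\tau'$ on $\cl A$. The maps $\tau$ and $\tau'$ are $\Lring$-elementary, so they agree on $A'$ and preserve the relation $|x|\le|y|$. We claim that they agree on $\cl A$. This is clear if $A'=N$. Otherwise let $e\in\cl A$ and $0\ne\varepsilon\in A'$, and choose $e'\in A'$ with $|e-e'|\le|\varepsilon|$. Then $|\tau e-\tau'e|\le|\tau\varepsilon|$, and $\nu(\tau\varepsilon)=\nu(\varepsilon)$ can be arbitrarily large. So $\tau e=\tau'e$.

By maximality, $A=\cl A$. Moreover $A$ is a model. Indeed, a non-empty subset of $\overline{A'}$ defined over $A$ is either finite, and then contained in $A$, or has interior, and then meets $A$ by density. By (F1), the $\cL$-type over $A$ of an element $y\in L$ is determined by its $\Lring$-type. So $\tau$ is $\cL$-elementary on $A\cup\{y\}$. Hence $A=L$.
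\end{proof}

\section{The analytic generators}

Now $K$ is $p$-adic or real. Every small definably closed set is a model. This is Theorem \ref{thm:A} in the first case, and o-minimal definable choice \cite{vdD98} in the second.

A map $h$ defined on $\mu^k$ is \emph{regular} if $h(t)=G(z,t)$ for some series $G$ and some tuple $z$ from $\mu$. For $k=0$ this means that the value of $h$ lies in $\cV$. We note three properties.
\begin{itemize}
\item[(R1)] Let $f$ be subanalytic and $f(b,\cdot)$ regular. Then $f(b',\cdot)$ is regular for all $b'$ in a subanalytic set containing $b$, and $z$ can be taken in $\clan b$. Indeed, for small $\eta\in K^\times$ the tuple $b$ satisfies the formula saying that there is $z$ in $\eta I$ with $f(b,t)=G(z,t)$ for all $t$ in $\eta I$. Any witness $z$ is infinitely close to a tuple from $K$, at which $G$ can be re-expanded.
\item[(R2)] If $h(\theta+\beta v,t)$ is regular in $(v,t)$, the same holds for every disc contained in $\theta+\beta\mu$.
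\item[(R3)] A regular map is determined by its Taylor coefficients at $0$. This follows from Lemma \ref{lem:fin}.
\end{itemize}

Here is the main lemma, whose proof is postponed to the end of the section. It says that a definable function has no singularity at a place which the reduct cannot name.

\begin{lemma}\label{lem:key}
Let $(b,y_0)$ be an independent tuple with $y_0$ immediate over $M=\cl b$. Let $Q$ be the intersection of the $M$-discs containing $y_0$. Let $f$ be a definable map such that $f(b,y,\cdot)$ is regular for every $y\in Q$. Then there is an $M$-disc $\theta+\beta\mu$ containing $y_0$ such that $f(b,\theta+\beta v,t)$ is regular in $(v,t)$.
\end{lemma}

It yields a local uniformization theorem inside the reduct. As in Zariski's method \cite{Zar}, the variables which generate the value group are placed first.

\begin{proposition}\label{prop:unif}
Let $a$ be a tuple of rank $n$, and $f$ a definable map with $f(a)$ in $\cV$. There are $c\in(\mu\setminus\{0\})^n$ with $\cl c=\cl a$, a definable map $\varphi$ with $\varphi(c)=a$, and a series $F$ such that $f\circ\varphi=F$ on $(\mu\setminus\{0\})^n$.
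\end{proposition}

\begin{proof}
We may assume that $n>0$ and that $a_1,\dots,a_n$ are independent. Put $E=\cl a$. By Lemma \ref{lem:val} there are $x_1,\dots,x_r$ in the field $\cl{a_1,\dots,a_{n-1}}(a_n)$ whose values form a $\QQ$-basis of $w(E^\times)$. They are independent by Lemma \ref{lem:mon}. Complete them by coordinates $y_1,\dots,y_k$ of $a$ to an independent tuple $(x,y)$ generating $E$, so that $r+k=n$. The model $\cl{x,y_{<i}}$ has the same value group as $E$, so $y_i$ is immediate over it.

By descending induction on $i=k,\dots,0$ we construct definable maps $\psi_i$ and elements $v_{i+1},\dots,v_k\in E\cap\mu$ such that
\begin{itemize}
\item $a=\psi_i(x,y_{\le i},v_{>i})$, and
\item $f(\psi_i(b',\cdot))$ is regular for every $b'$ having the same $\cL$-type as $(x,y_{\le i})$.
\end{itemize}
For $i=k$, any definable map with $\psi_k(x,y)=a$ will do. Suppose $\psi_i$ is given, and let $b=(x,y_{<i})$. For each $b'$ with the same $\cL$-type as $b$, choose $y'$ such that $(b',y')$ has the same $\cL$-type as $(b,y_i)$. By (F2), Lemma \ref{lem:key} applies to $(b',y')$ and $f\circ\psi_i$. It gives definable functions $\theta,\beta$ such that $y_i\in\theta(b)+\beta(b)\mu$ and
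\[
f\big(\psi_i(b',\theta(b')+\beta(b')v,t)\big)\quad\text{is regular in }(v,t).
\]
By (R1) and compactness, finitely many pairs $(\theta,\beta)$ suffice for all $b'$. The corresponding discs $\theta(b)+\beta(b)\mu$ contain $y_i$, so they are nested, and the same inclusions hold at every $b'$. By (R2), a pair $(\theta_i,\beta_i)$ giving the smallest disc works for all $b'$. Put
\[
v_i=\frac{y_i-\theta_i(b)}{\beta_i(b)},\qquad
\psi_{i-1}(B,V,T)=\psi_i(B,\theta_i(B)+\beta_i(B)V,T).
\]

At the end, (R1) gives a series $G$, an element $\eta\in K^\times$ and a subanalytic map $g$ with $g(x)$ in $\mu$, such that $f(\psi_0(x,t))=G(g(x),t)$ on $(\eta I)^k$. Apply Lemma \ref{lem:mon} to $g$ together with the characteristic function of the set of those $x'$ for which this identity holds. We get $x=m(c')$ and a series $Z$ with $Z(0)=0$ such that
\[
f(\psi_0(m(C),T))=G(Z(C),T)\quad\text{on }(\mu\setminus\{0\})^r\times\mu^k.
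\]
Take $c=(c',v)$ and $\varphi(C,T)=\psi_0(m(C),T)$. The exponent matrix of $m$ has non-zero determinant, so each $c'_i$ has a power in $K(x)$. Hence $\cl c=E$. In particular $c$ is independent, and its coordinates are non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In Proposition \ref{prop:unif} we have $f\circ\varphi=F$ on $(\eta I\setminus\{0\})^n$ for all small $\eta\in K^\times$. Taking the closure of the graph, we see that $F$ is definable on $(\eta I)^n$. So the components of $F(\eta C)$, restricted to $I^n$, belong to $\cA$.

(3) Let $a\in X(\MM)$, and apply the proposition to $f=(\mathrm{id},1_X)$. On $(\mu\setminus\{0\})^n$, the last component of $F$ takes values in $\{0,1\}\cap(1+\mu)=\{1\}$. So, for small $\eta$,
\[
a\in\varphi((\eta I\setminus\{0\})^n)\subseteq X.
\]
This set has the required form, and $n\le\dim X$. By compactness, finitely many such sets cover $X$.

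(1) Split a definable set according to which coordinates lie in $I$, and invert the other coordinates. The resulting sets are bounded. By (3), every $\cL$-definable set is therefore defined by an existential $\cL^\omega$-formula. Conversely, all symbols of $\cL^\omega$ are $\cL$-definable.

(2) Let $L$ be an $\cL^\omega$-substructure of $\MM$. It is a field. It contains every element having a power in $L$, since the roots of unity of $\MM$ lie in $K$. We show that $\cl a\subseteq L$ for every tuple $a$ from $L$, by induction on the rank $n$ of $a$. The case $n=0$ is clear. For $n>0$ it suffices to consider elements $f(a)\in\cV$. We follow the proof of Proposition \ref{prop:unif}. By induction $\cl{a_1,\dots,a_{n-1}}\subseteq L$, so $x$ and $y$ lie in $L$. By induction again, $\theta_i(x,y_{<i})$ and $\beta_i(x,y_{<i})$ lie in $L$, and hence so does $v$. The $c'_i$ have powers in $K(x)$, so they lie in $L$. Therefore $f(a)=F(c)\in L$.

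By compactness, each definable function is piecewise given by finitely many terms. Together with definable Skolem functions, this shows that witnesses to an existential formula can be chosen from a finite list of terms. So every existential formula is equivalent to a quantifier-free one. By the proof of (1), this gives quantifier elimination.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Apply Theorem \ref{thm:B} to $\cL=\Lring\cup\{X\}$. Finitely many $f_0,\dots,f_k\in\cA$ suffice to define $X$, and we may assume they have the same variables $x$. Take for $f$ the restriction of $\sum_if_i(x)t^i$.
\end{proof}

We turn to Lemma \ref{lem:key}. Its proof rests on the following maximum principle, which comes from the classical idea of interpolating at Fekete points. Note that the coefficients $u_i$ need not lie in $M$.

\begin{lemma}\label{lem:max}
Let $M$ be a model. Let $B\neq\emptyset$ and $f_1,\dots,f_r:B\to\MM$ be $\cL$-definable over $M$, with each $|f_i|$ bounded by an element of $\MM$. For every $h=\sum_iu_if_i$ with $u_i\in\MM$, there is $y_1\in B(M)$ such that $h(y)\preceq h(y_1)$ for all $y\in B$.
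\end{lemma}

\begin{proof}
We may assume that the $f_i$ are linearly independent over $\MM$. Then $\Delta(y_1,\dots,y_r)=\det(f_i(y_j))$ is bounded on $B^r$ and not identically zero. Fix $\lambda\in K$ with $|\lambda|>1$. A bounded function on a non-empty set in $K$ comes within the factor $|\lambda|$ of its supremum, and this transfers to $M$. So there are $y_1,\dots,y_r\in B(M)$ with $|\Delta|\le|\lambda\Delta(y_1,\dots,y_r)|$ on $B^r$. By Cramer's rule,
\[
h(y)=\sum_jh(y_j)\,\frac{\Delta(y_1,\dots,y_{j-1},y,y_{j+1},\dots,y_r)}{\Delta(y_1,\dots,y_r)},
\]
and all the quotients lie in $\cV$. Take a $y_j$ for which $h(y_j)$ is largest.
\end{proof}

A singularity of $f(b,\cdot)$ inside $Q$ might be too small to contradict this principle. We will magnify it by differentiating with respect to the parameters.

\begin{proof}[Proof of Lemma \ref{lem:key}]
By (R2) we may assume that $f$ has one component. Let $N=\clan b$. Note that $Q\cap M=\emptyset$.

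\medskip\noindent\emph{First case: $Q\cap N=\emptyset$.}
Each element of $N$ lies outside some $M$-disc containing $y_0$. So $y_0$ is immediate over $N$, and every $N$-disc around $y_0$ contains an $M$-disc around $y_0$. By (R1) and Lemma \ref{lem:prep}(a), the element $y_0$ satisfies an identity
\[
f(b,y,t)=G(z,(y-\theta)/\beta,t)\qquad\text{for all }t\text{ in }\eta I,
\]
with parameters in $N$. By (F2) this identity holds on an $N$-disc around $y_0$, and (R2) finishes the proof.

When $\cL=\Lan$ we have $N=M$, and only this case occurs. So \emph{Proposition \ref{prop:unif} is now established for $\Lan$}, and we may use it below.

\medskip\noindent\emph{Second case: there is $\vartheta\in Q\cap N$.}
Then $Q$ is the set of $y$ such that $y-\vartheta\prec\theta-\vartheta$ for all $\theta\in M$. Let
\[
\Omega=\{\rho\in\MM^\times:\vartheta+\rho\in Q\text{ and }y-\vartheta\prec\rho\text{ for all }y\in Q\cap N\}.
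\]
This set is non-empty, type-definable over $N$, and stable under multiplication by $K^\times$. The values of its elements lie outside $w(N)$ and all define the same cut in $w(N)$. If $\rho\in\Omega$ and $\rho\prec\beta\in N$, then $\vartheta+\beta\notin Q$, so $\vartheta+\beta\mu$ contains an $M$-disc around $y_0$.

Let $\rho\in\Omega$. By (R1) and Lemma \ref{lem:prep}(b) we have $\rho=\lambda s^d$ and
\[
f(b,\vartheta+\lambda s^d,t)=G(z,\alpha/s,s/\beta,t)\qquad(t\text{ in }\mu),
\]
where $\lambda\in K^\times$, the parameters $z,\alpha,\beta$ are in $N$, and $\alpha\prec s\prec\beta$. By (F2), this identity holds on the intersection of a smaller annulus around $s$ with the coset $\lambda'P_{d'}$ of $s$, for some $d'$. After substituting $\lambda's^{d'}$ for $s$ and changing the data, we may assume that it holds whenever $\alpha\prec s\prec\beta$.

The cosets $\lambda P_d$ so obtained cover $\Omega$. Hence finitely many of them do, and these cover $\MM^\times$. Pass to a common multiple $d$ and a common annulus, and rescale $s$. Let $\Lambda\subseteq K^\times$ be a set of representatives modulo $P_d$ with $1\in\Lambda$. We obtain $z,\alpha,\beta$ in $N$, with $\alpha^d\beta\prec\rho\prec\beta$ for $\rho\in\Omega$, and series $G_\lambda$ such that
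\begin{equation}\label{eq:ann}
f(b,\vartheta+\beta\lambda s^d,t)=G_\lambda(z,\alpha/s,s,t)
\qquad(\lambda\in\Lambda,\ \alpha\prec s\prec1,\ t\text{ in }\mu).
\end{equation}

Call $v\in\mu$ \emph{inner} if $\vartheta+\beta v\in Q$, and \emph{rational} if $\vartheta+\beta v\in M$. We have $v\prec v'$ whenever $v$ is inner and $v'$ is rational. Every $v\in\mu$ is inner or satisfies $\alpha^d\prec v$. Fix $\sigma$ with $\beta\sigma^d\in\Omega$. Then $\alpha\prec\sigma\prec1$, $w(\sigma)\notin w(N)$, and all $\lambda\sigma^d$ are inner.

Let $\sum_kG_{1,k}(Z,A,T)S^k$ be the Laurent expansion of $G_1$, and let $G^+$ be the convergent series $\sum_{k\ge0}G_{1,dk}(Z,A,T)V^k$. We will prove that
\begin{equation}\label{eq:goal}
f(b,\vartheta+\beta v,t)=G^+(z,\alpha,v,t)\qquad(v,t\text{ in }\mu).
\end{equation}
By (R2), this implies the lemma. For fixed $v$ both sides are regular in $t$, by the hypothesis or by \eqref{eq:ann}. So by (R3) it suffices to compare Taylor coefficients at $t=0$. Each Taylor coefficient of $f$, extended by $0$ where it does not exist, is a definable function. It takes values in $\cV$ on $\{b\}\times Q$, and satisfies \eqref{eq:ann} with the corresponding coefficients of the $G_\lambda$. Hence, in proving \eqref{eq:goal}, we may assume that there are no variables $t$.

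Fix an inner $v_0\in N$, and put $e=f(b,\vartheta+\beta v_0)\in\cV$. By Proposition \ref{prop:unif} for $\Lan$, there is an $\Lan$-independent tuple $c$ from $\mu$ with $\clan c=N$, such that $z,\alpha,v_0,e$ are the values at $c$ of series $z(C),\alpha(C),v_0(C),e(C)$. Write also $b,\vartheta,\beta$ as the values at $c$ of subanalytic maps $b(C),\vartheta(C),\beta(C)$, and set
\[
g(C,v)=f\big(b(C),\vartheta(C)+\beta(C)v\big).
\]
By (F1), every subanalytic condition satisfied by $c$ holds in a neighbourhood of $c$. So for $C$ near $c$ we have
\begin{equation}\label{eq:near}
g(C,v_0(C))=e(C),\qquad
g(C,\lambda s^d)=G_\lambda(z(C),\alpha(C)/s,s)\quad(\alpha\prec s\prec1).
\end{equation}
Let $\sum_ka_{\lambda,k}(C)s^k$, with $a_{\lambda,k}\in K\{C\}$, be the Laurent expansion of the last expression. For a composition $D$ of operators $\partial/\partial C_i$ and $\partial/\partial v$, possibly empty, put $h_D(v)=Dg(c,v)$.

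\begin{claim}\label{cl:max}
The function $h_D$ is defined at all inner points. Moreover:
\begin{itemize}
\item[(i)] there is a rational $v_1$ such that $h_D(v)\preceq h_D(v_1)$ for all inner $v$;
\item[(ii)] there are rational $v_1\ne v_2$ such that for all inner $v\ne v'$,
\[
\frac{h_D(v)-h_D(v')}{v-v'}\preceq\frac{h_D(v_1)-h_D(v_2)}{v_1-v_2}.
\]
\end{itemize}
\end{claim}

Let $l$ be the order of $D$. Call a point \emph{good} if, on some neighbourhood of it, all iterated partial derivatives of $f$ of order at most $l$ exist and are differentiable and Lipschitz. The good points form an $\cL$-definable set, whose complement has empty interior by (F3). So $(b,y_0)$ is good. By (F2) there is an $M$-disc around $y_0$, inside $\vartheta+\beta\mu$, on which $(b,y)$ is good. Since $y_0$ is immediate, this disc contains a set $B=\theta+\gamma I\supseteq Q$ with $\theta,\gamma\in M$.

Consider the functions $y^j\,\partial f(b,y)$ on $B$, where $j\le l$ and $\partial f$ is an iterated partial derivative of order at most $l$. They are $\cL$-definable over $M$ and locally Lipschitz. Hence they are bounded and Lipschitz, with constants in $\MM$, since this implication holds on compact balls of $K$ and is first-order. By (F3), the maps $b(C),\vartheta(C),\beta(C)$ are $l$ times differentiable near $c$. The chain rule now shows that $h_D((y-\vartheta)/\beta)$ is, on $B$, an $N$-linear combination of these functions. Apply Lemma \ref{lem:max} to them on $B$, and to their difference quotients on $B^2$ minus the diagonal. This proves the claim.

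\begin{claim}\label{cl:exp}
We have $a_{\lambda,k}=0$ unless $k$ is a non-negative multiple of $d$.
\end{claim}

Suppose $a_{\lambda_0,k_0}\ne0$ for some other $k_0$. Choose $\kappa$ with $\partial^\kappa a_{\lambda_0,k_0}(0)\ne0$, and $j\ge0$ with $k_0-jd<0$. Let $D=\partial_C^\kappa\partial_v^j$. Under $v=\lambda s^d$, the operator $\partial_v$ sends $s^k$ to $(k/d\lambda)s^{k-d}$. So $\partial_v^j$ sends $s^{k_0}$ to a non-zero multiple of $s^{k_0-jd}$.

Differentiating \eqref{eq:near} expresses $Dg(C,\lambda s^d)$ as a power of $s$ times a series in $C$, $\alpha(C)/s$ and $s$. Its Laurent expansion is obtained by termwise differentiation. By \eqref{eq:laurent} there are a finite set $J\subseteq\ZZ$ containing $k_0-jd$ and elements $u_{\lambda,k}\in N\cap\cV$ such that
\[
h_D(\lambda s^d)\in\sum_{k\in J}u_{\lambda,k}\,s^k(1+\mu)\quad(\lambda\in\Lambda,\ \alpha\prec s\prec1),
\qquad u_{\lambda_0,k_0-jd}\asymp1.
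\]
Let $\xi$ be a largest one among all $u_{\lambda,k}\sigma^k$. Then $1\prec\xi$. For fixed $\lambda$ the non-zero terms $u_{\lambda,k}\sigma^k$ have distinct valuations, so $h_D(\lambda\sigma^d)\asymp\xi$ for some $\lambda$.

On the other hand, a rational point has the form $v_1=\lambda s^d$ with $\sigma\prec s\prec1$. For $k\ge0$ we have $u_{\lambda,k}s^k\preceq1\prec\xi$. For $k<0$ we have $s^k\prec\sigma^k$, so again $u_{\lambda,k}s^k\prec\xi$. Thus $h_D(v_1)\prec\xi$ for every rational $v_1$. This contradicts Claim \ref{cl:max}(i), and the claim follows.

\medskip

Consequently there are series $A_\lambda(C,V)$ such that
\[
g(C,v)=A_\lambda(C,v)\qquad(C\text{ near }c,\ v\in\lambda P_d,\ \alpha^d\prec v\prec1),
\]
and $A_1(c,v)=G^+(z,\alpha,v)$ for all $v\in\mu$.

\begin{claim}\label{cl:jump}
For every $D$ and all inner $v,v'$, we have $h_D(v)-h_D(v')\in\mu$.
\end{claim}

Take $v_1,v_2$ as in Claim \ref{cl:max}(ii), with $v_i\in\lambda_iP_d$. Then $h_D(v_i)=DA_{\lambda_i}(c,v_i)\in\cV$. If $\lambda_1=\lambda_2$, the difference quotient at $(v_1,v_2)$ is a value of a series, so it lies in $\cV$. If $\lambda_1\ne\lambda_2$, then $v_2/v_1\notin1+\mu$, so $v_1\preceq v_1-v_2$. In both cases the quotient is $\preceq1/v_1$. Therefore $h_D(v)-h_D(v')\preceq(v-v')/v_1\prec1$, as claimed.

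\medskip

Apply Claim \ref{cl:jump} to $\lambda\sigma^d$ and $\sigma^d$. It gives $DA_\lambda(0)=DA_1(0)$ for all $D$, so $A_\lambda=A_1$. Thus \eqref{eq:goal} holds whenever $\alpha^d\prec v\prec1$.

Next apply it to $v_0$ and $\sigma^d$. It gives $D(g-A_1)(c,v_0)\in\mu$ for all $D$. All derivatives of $v_0(C)$ at $c$ lie in $\cV$. So, by \eqref{eq:near} and the chain rule, all derivatives of the series $e(C)-A_1(C,v_0(C))$ are infinitesimal at $c$. Hence they vanish at $0$, and this series is zero. Thus \eqref{eq:goal} holds at $v_0$, which was an arbitrary inner point of $N$.

Finally, for small $\eta\in K^\times$, consider the set of $v\in\eta I$ at which the equality in \eqref{eq:goal} fails. It is $\Lan$-definable over $N$ and misses the annulus $\alpha^d\prec v\prec1$. By saturation, if $\eta$ is small enough, it is contained in $\{v:|v|\le|\alpha^d/\eta|\}$, and so consists of inner points. It therefore has no point in the an-model $N$, and is empty. This proves \eqref{eq:goal}.
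\end{proof}

We close with a remark and two questions. Both proofs need the structure to be defined over the standard field. In Section 3 this ensures that $w$ is non-trivial on every proper extension of the base, so that the induction can proceed. In Section 4 it allows us to differentiate with respect to every non-standard parameter. Both proofs also use the ambient analytic structure, and they do not address Question 1 of \cite{CN} for $P$-minimal expansions of $K$ defining sets which are not subanalytic.

\begin{question}
By Theorem \ref{thm:B}, an intermediate structure is determined by its family $\cA$. Can the families which occur be characterized by a finite list of closure properties?
\end{question}

\begin{question}
Consider one of the quasianalytic structures of \cite{RSW}. Is every reduct of it which expands the real field generated by the smooth functions on compact boxes that it defines?
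\end{question}

\end{document}
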